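\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Stability of Translating, Rotating and Helical States for Self-propelled Swarms in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the swarm $\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\frac{\omega^2}{n}\sum_{j}(r_k-r_j)$, $r_k\in\R^d$, for arbitrary $n$, $d$ and $\omega>0$. We prove that, modulo translations, every solution in which all agents have unit speed is stable, and that each nearby solution converges to a single such state at the optimal rate $1/\sqrt t$. This covers translating states, mills, double mills and helical states, however degenerate. Earlier theorems treated two of these families, in the plane. Near translating states we obtain stability with constants independent of $n$ and $d$, and for $d=2$ the sharp rate $t^{-3/2}$ for the direction of motion. In the plane, translating states are also shown to be asymptotically stable on every connected network. The main proof rewrites the swarm as a time-dependent gradient flow whose set of minima has only quadratic singularities.
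\end{abstract}

\section{Introduction}

Agents that propel themselves and attract one another can organize, without a leader, into a traveling flock or a vortex. A basic model for this couples Rayleigh friction with a quadratic potential. It was studied on the line in \cite{MZ} and in the plane in \cite{EEM}, and it belongs to the family of models in \cite{DCBC}. We consider it in any dimension and for any coupling strength $\omega>0$:
\begin{equation}\label{Main}
\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\frac{\omega^2}{n}\sum_{j=1}^n(r_k-r_j),\qquad r_k(t)\in\R^d,\quad n,d\ge2.
\end{equation}
Other positive coefficients in the propulsion term are removed by rescaling. System (\ref{Main}) is the case $c_{kj}=\omega^2/n$ of the network
\begin{equation}\label{Net}
\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\sum_{j=1}^nc_{kj}(r_k-r_j),
\end{equation}
where $c_{kj}=c_{jk}\ge0$ are the weights of a connected graph. For the cohesiveness of linearly coupled swarms see \cite{MP}.

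\begin{notation}
We write $\av f=\frac1n\sum_kf_k$. The center of mass is $R=\av r$, and the mean velocity is $V=\dot R$. The distance at time $t$ between two solutions, modulo translations, is given by
\[
\dd_t(r,r')^2=\av{|\dot r-\dot r'|^2}+\frac1{2n}\sum_{j,k}c_{kj}|(r_k-r_j)-(r'_k-r'_j)|^2 .
\]
For (\ref{Main}) the last term is $\omega^2\av{|(r-R)-(r'-R')|^2}$. The letters $C,c$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. For matrices, $|\cdot|$ is the Frobenius norm.
\end{notation}

\subsection{Special Configurations}

\begin{definition}
A helical state is a solution of (\ref{Main}) with $|\dot r_k(t)|=1$ for all $k$ and $t$. A translating state is a solution of (\ref{Main}) or (\ref{Net}) of the form $r_k=R_0+tV$ with $|V|=1$.
\end{definition}

We will see in Section \ref{SecSlow} that the helical states are exactly the functions
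\[
r_k(t)=R_0+tV+\omega^{-1}(a_k\sin\omega t-b_k\cos\omega t),
\]
where $V,a_k,b_k$ are mutually orthogonal for each $k$, $|a_k|^2=|b_k|^2=1-|V|^2$, and $\sum a_k=\sum b_k=0$. The case $|V|=1$ gives the translating states. The case $V=0$ gives rotating states, in which each agent has its own plane and sense of rotation. For $d=2$ these are the mills and the counter-rotating double mills. For $d\ge3$ every speed $0<|V|<1$ occurs as well.

The two closest earlier results concern $d=2$. Popovici \cite{P} proved, for $\omega=1$ and fixed $n$, that translating states are stable and that nearby solutions approach a translating state at the rate $1/\sqrt t$. That paper also points out that small helices prevent the same conclusion in $\R^3$. Kolon, Medynets and Popovici \cite{KMP} proved, for all $\omega$, stability and convergence for the rotating states in which all agents turn in the same sense. The stability theorem for flocks in \cite{CHM} assumes a nondegeneracy that fails for (\ref{Main}) when $n\ge3$, as explained in \cite{P,KMP}. Our main theorem treats all helical states at once.

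\begin{theorem}\label{MainTh}
Fix $n$, $d$ and $\omega$. There exist $\delta,C>0$ with the following property. If $r$ solves (\ref{Main}) and $\dd_0(r,r^*)\le\rho\le\delta$ for some helical state $r^*$, then there is a helical state $r^\infty$ such that for all $t\ge0$
\begin{equation}\label{MainEst}
\dd_t(r,r^*)\le C\rho,\qquad \dd_t(r,r^\infty)\le\frac{C\rho}{\sqrt{1+\rho^2t}} .
\end{equation}
\end{theorem}

Thus the mean velocity, the plane of each oscillation and each phase all converge. For $d\ge3$, translating states are stable, although every neighborhood of one contains an open set of solutions that never flock, namely those starting very close to a thin helix. The rate in (\ref{MainEst}) is optimal for every $n,d,\omega$ (Remark \ref{Sharp}). The constants must depend on $n$ (Remark \ref{NotUniform}), but near translating states stability is uniform. Put
\[
\alpha(t)=\max_k\big(|\dot r_k-V|^2+\omega^2|r_k-R|^2\big)^{1/2},\qquad s=|V|,\qquad e=V/|V| .
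\]

\begin{theorem}\label{UnifTh}
There exist $\delta,C>0$, depending only on $\omega$, such that every solution of (\ref{Main}) with $\alpha(0)+|s(0)-1|\le\rho\le\delta$ has the following properties.

(i) It converges to a helical state, and for all $t\ge0$
\[
\alpha(t)+|s(t)-1|\le C\rho,\qquad |e(t)-e(0)|\le C\rho^2 .
\]

(ii) If $d=2$, the limit is a translating state, with velocity $V_\infty$, and
\[
\alpha(t)\le\frac{C\rho}{\sqrt{1+\rho^2t}},\qquad |s(t)-1|\le\frac C{1+t},\qquad |e(t)-V_\infty|\le\frac C{(1+t)^{3/2}} .
\]
\end{theorem}

In \cite[Section 4.2]{P} the error in the direction is bounded by $Ct^{-1/2}$, and solutions are given for which it is not $o(t^{-3/2})$. Part (ii) closes this gap. In the plane, all-to-all coupling is not needed for the stability of flocks.

\begin{theorem}\label{NetTh}
Let $d=2$. For every connected network (\ref{Net}), the statement of Theorem \ref{MainTh} holds with $r^*$ and $r^\infty$ translating states.
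\end{theorem}

These results are local. System (\ref{Main}) has other periodic motions, such as oscillations along a line \cite{KMP}. We do not treat general networks for $d\ge3$. Also, $\dd_t$ ignores the position of the center of mass. That position is controlled in \cite{KMP} for planar mills, but near a flock it can lag without bound behind uniform motion \cite{P}.

Theorem \ref{MainTh} is proved in three steps. Section \ref{SecSlow} turns the helical states into the zeros of a quadratic map $F$. Section \ref{SecGeom} describes the singularities of that zero set. Section \ref{SecStab} constructs the Lyapunov functions, and also completes the proofs of the other two theorems.

\subsection{Obstacles to a center manifold analysis}

The proofs in \cite{P,KMP} approximate the flow on a center manifold. In $\R^d$ the helical states form an algebraic set with singular strata of several kinds, and the dimension of the center manifold changes from one stratum to the next. A separate expansion at each stratum would also not give constants that are uniform near its boundary. We use the fact that in suitable variables the system is exactly a gradient flow. Its potential depends on time, so {\L}ojasiewicz's convergence theorem does not apply. Instead we use a quadratic Lyapunov function, and move its center each time the distance to the helical states is halved.

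\section{Eliminating the Linear Oscillations}\label{SecSlow}

We work with (\ref{Net}) and apply variation of constants. Slowly varying amplitudes were used in \cite{EEM} as an approximation for large $\omega$; here they are exact coordinates.

Let $(\Delta r)_k=\sum_jc_{kj}(r_k-r_j)$ and $\Omega=\Delta^{1/2}$. Then $\Omega$ is invertible on $H=\{a\in(\R^d)^n:\av a=0\}$. Give $\mathcal X=\R^d\times H\times H$ the Euclidean norm $|X|^2=|V|^2+\av{|a|^2+|b|^2}$, where $X=(V,a,b)$.

\begin{notation}
For $X,Y\in\mathcal X$ define $v_t(X)\in(\R^d)^n$ and $Q_t(X,Y),F_t(X)\in\R^n$ by
\begin{gather*}
v_t(X)=V+\cos(\Omega t)a+\sin(\Omega t)b,\\
Q_{t,k}(X,Y)=v_{t,k}(X)\cdot v_{t,k}(Y),\qquad F_{t,k}(X)=|v_{t,k}(X)|^2-1 .
\end{gather*}
We write $F(X)$ for the function $t\mapsto F_t(X)$, and $\Z=\{X:F(X)=0\}$.
\end{notation}

As functions of $t$, all the $Q_t(X,Y)$ and $F_t(X)$ lie in one finite-dimensional, translation-invariant space of trigonometric polynomials. On it let $\|g\|^2$ be the time average of $\av{g_t^2}$. By equivalence of norms and translation invariance,
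\begin{equation}\label{norms}
\sup_t\av{g_t^2}\le C\|g\|^2\le C'\int_{t_0}^{t_0+1}\av{g_t^2}\,dt\qquad\text{for all }t_0 .
\end{equation}
To a solution $r$ we associate the curve $X(t)=(V,a,b)$ determined by
\begin{equation}\label{coords}
\dot r=v_t(X),\qquad \Omega r=\sin(\Omega t)a-\cos(\Omega t)b .
\end{equation}

\begin{proposition}
We have $\dd_t(r,r')=|X(t)-X'(t)|$, and (\ref{Net}) becomes
\begin{equation}\label{grad}
\dot X\cdot Y=-\av{F_t(X)\,Q_t(X,Y)}\qquad\text{for all }Y\in\mathcal X .
\end{equation}
The solutions in which all agents have unit speed correspond to the constant curves in $\Z$, and $\Z$ is a compact subset of $\{|X|^2\le2\}$.
\end{proposition}

\begin{proof}
The map $(a,b)\mapsto(\dot r-V,\Omega r)$ is orthogonal, which gives the first claim. Put $g_k=(1-|\dot r_k|^2)\dot r_k$. Differentiating (\ref{coords}) gives $\sin(\Omega t)\dot a=\cos(\Omega t)\dot b$ and $\dot V+\cos(\Omega t)\dot a+\sin(\Omega t)\dot b=g$. Hence
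\[
\dot V=\av g,\qquad \dot a=\cos(\Omega t)(g-\av g),\qquad \dot b=\sin(\Omega t)(g-\av g).
\]
So $\dot X\cdot Y=\av{g\cdot v_t(Y)}$, which is (\ref{grad}). Unit speeds force $\dot X=0$, and then $X\in\Z$. The converse is clear. Finally, the time average of $\av{F_t(X)}$ is $|V|^2+\frac12\av{|a|^2+|b|^2}-1$.
\end{proof}

Equation (\ref{grad}) says that $\dot X=-\nabla\frac14\av{F_t(X)^2}$. The next lemma compares $F$ along a solution with $F$ at a frozen point.

\begin{lemma}\label{freeze}
Suppose that $|X|\le2$ on $I=[t_0,t_0+1]$, and define $D\ge0$ by $D^2=\int_I\av{F_t(X(t))^2}\,dt$. Then $\|F(X(\tau))\|\le CD$ for all $\tau\in I$.
\end{lemma}

\begin{proof}
By (\ref{grad}), $|\dot X|\le C\av{F_t(X)^2}^{1/2}$, so $|X(t)-X(\tau)|\le CD$ on $I$. The maps $F_t$ are uniformly Lipschitz on the ball, so $\int_I\av{F_t(X(\tau))^2}\,dt\le CD^2$. Apply (\ref{norms}).
\end{proof}

For (\ref{Main}) we have $\Omega=\omega$ on $H$. Let $A_k$ be the $d\times2$ matrix with columns $a_k,b_k$, and let $\phi=(\cos\omega t,\sin\omega t)^T$. Then $v_{t,k}=V+A_k\phi$ and
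\[
F_{t,k}=\phi^T\big(A_k^TA_k-(1-|V|^2)I_2\big)\phi+2\phi\cdot A_k^TV .
\]
The two terms have different frequencies. Hence the root mean square in $t$ of the $k$-th component satisfies, with absolute constants,
\begin{equation}\label{Fourier}
\|F_k(X)\|\asymp\big|A_k^TA_k-(1-|V|^2)I_2\big|+|A_k^TV| .
\end{equation}
This gives the description of the helical states in the Introduction.

\section{The Geometry of the Set of Helical States}\label{SecGeom}

\subsection{Tame and Conical Zeros}

Let $\Phi$ be a smooth map between Euclidean spaces. Denote by $\gamma_\Phi(X)$ the least nonzero singular value of $D\Phi(X)$, with $\gamma_\Phi(X)=\infty$ if $D\Phi(X)=0$. It is the best constant in $|D\Phi(X)h|\ge\gamma\dist(h,\ker D\Phi(X))$.

\begin{definition}
The map $\Phi$ is tame at a zero $X_0$ if there are $\epsilon,C>0$ such that the following hold whenever $|X-X_0|<\epsilon$.
\begin{itemize}
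\item[(T1)] $\dist(X,\Phi^{-1}(0))^2\le C|\Phi(X)|$.
\item[(T2)] If $\Phi(X)=0$ and $\gamma_\Phi(X)<\epsilon$, there is a zero $X'$ with $|X'-X|\le C\gamma_\Phi(X)$ and $\rank D\Phi(X')<\rank D\Phi(X)$.
\end{itemize}
It is conical at $X_0$ if, in some smooth chart centered at $X_0$, we have $|\Phi|\asymp|\ell|+|G|$ with $\ell$ a linear map and $G$ a homogeneous quadratic map.
\end{definition}

\begin{lemma}\label{invariance}
Tameness depends only on the germ of $\Phi$. It is preserved by smooth changes of coordinates, and by replacing $\Phi$ with a smooth map $\tilde\Phi$ such that $|\tilde\Phi|\asymp|\Phi|$. A map $G$ is tame at $y_0$ if and only if $(x,z,y)\mapsto(x,G(y))$ is tame at $(0,0,y_0)$.
\end{lemma}

\begin{proof}
By decreasing $\epsilon$ we can keep all points involved in any given neighborhood of $X_0$. A diffeomorphism preserves ranks, and changes distances and $\gamma$ by bounded factors. Suppose that $|\tilde\Phi|\asymp|\Phi|$ and that $X$ is a zero. Evaluating at $X+\lambda h$ and letting $\lambda\to0$ gives $|D\tilde\Phi(X)h|\asymp|D\Phi(X)h|$ with the same constants. So the kernels agree and the values of $\gamma$ are comparable. In the last assertion the zero set is a product, the ranks differ by $\dim x$, and the two values of $\gamma$ agree when either is less than $1$.
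\end{proof}

\begin{proposition}\label{contame}
If $\Phi$ is conical at all of its zeros, then it is tame at all of them.
\end{proposition}

\begin{proof}
We use downward induction on $\rank D\Phi(X_0)$, so we may assume tameness at all zeros of larger rank. In a conical chart at $X_0$, let $x$ be the component orthogonal to $\ker\ell$. Replacing $G$ by its restriction to $\ker\ell$ changes it by $O(|x|)$. Split $\ker\ell$ into the subspace $\{z:DG(z)=0\}$, along which $G$ is constant, and a complement. We obtain coordinates $(x,z,y)$ with
\[
|\Phi|\asymp|x|+|G(y)|,\qquad DG(y)\ne0\ \text{ for }y\ne0 .
\]
Fix a small $\lambda>0$. If $G(y)=0$ and $|y|=\lambda$, then $(0,0,y)$ is a zero of $\Phi$ of larger rank than $X_0$. By induction and Lemma \ref{invariance}, $G$ is tame at $y$.

By compactness, and since $|G|$ is bounded below on the sphere $|y|=\lambda$ away from its zeros, (T1) holds for $G$ on the whole sphere with a single constant. Similarly, (T2) holds with uniform $\epsilon,C$ at all zeros on the sphere. For a zero on the sphere with $\gamma_G(y)\ge\epsilon$, the point $y'=0$ has smaller rank and $|y'-y|\le(\lambda/\epsilon)\gamma_G(y)$. The resulting inequalities are invariant under dilations of $y$, so they hold for every $y\ne0$. Thus $G$ is tame at $0$, and $\Phi$ is tame at $X_0$.
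\end{proof}

\subsection{The Singularities for All-to-All Coupling}

For $m\ge2$ let $\mathcal S_m=\{Z\in\R^{m\times2}:Z^TZ=I_2\}$. The group $\mathcal K=SO(m)\times SO(2)$, with Lie algebra $\mathfrak k$, acts on $\mathcal S_m^n$ by $Z_k\mapsto gZ_kg'^{-1}$. Given $p\in\mathcal S_m^n$, the set $\mathcal N=\mathcal S_m^n\cap(\mathfrak kp)^\perp$ is, near $p$, a submanifold complementary to the orbit of $p$.

\begin{proposition}\label{normal}
Suppose that $\sum_kp_k=0$. There are a local diffeomorphism $\psi:(T_p\mathcal N,0)\to(\mathcal N,p)$, a linear map $\ell$ and a homogeneous quadratic map $G$ such that
\[
\Big|\sum_k\psi(Y)_k\Big|\asymp|\ell(Y)|+|G(Y)| .
\]
Moreover, $\psi$ commutes with left multiplication by every $g\in O(m)$ that satisfies $gp_k=p_k$ for all $k$.
\end{proposition}

This is an instance of the local normal form for momentum maps. We prove it in the Appendix.

\begin{proposition}\label{alltame}
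For system (\ref{Main}), $F$ is tame at every point of $\Z$.
\end{proposition}

\begin{proof}
Drop the constraint $\av A=0$, and consider $\Phi(V,A)=(F(V,A),\sum_kA_k)$ on $\R^d\times(\R^{d\times2})^n$. Locally $|\Phi(V,A)|\asymp|\av A|+\|F(V,A-\av A)\|$. By Lemma \ref{invariance} and Proposition \ref{contame}, it suffices to show that $\Phi$ is conical at each zero $(V^*,A^*)$.

If $V^*\ne0$, choose smoothly in $V$ an orthonormal frame whose last vector is $V/|V|$. In this frame let $B_k\in\R^{(d-1)\times2}$ consist of the first $d-1$ rows of $A_k$, and let $\xi_k^T$ be the last row. By (\ref{Fourier}),
\begin{equation}\label{moving}
|\Phi|\asymp\sum_k|\xi_k|+\sum_k\big|B_k^TB_k-(1-|V|^2)I_2\big|+\Big|\sum_kB_k\Big| .
\end{equation}

\emph{Case 1: $|V^*|=1$.} Here $A^*=0$. Use $x=1-|V|^2-\frac12\av{|B|^2}$ as a coordinate in place of $|V|$. The average trace of the matrices in the middle sum of (\ref{moving}) is $-2x$. Therefore
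\[
|\Phi|\asymp|x|+\sum_k|\xi_k|+\Big|\sum_kB_k\Big|+\sum_k\big|B_k^TB_k-\tfrac12\av{|B|^2}I_2\big| ,
\]
which has the required form.

\emph{Case 2: $0<|V^*|<1$.} Here $d\ge3$. The polar decomposition gives coordinates $B_k=\sqrt{1-|V|^2}\,Z_k(I_2+S_k)$, with $Z_k\in\mathcal S_{d-1}$ and $S_k$ small and symmetric. Then
\[
|\Phi|\asymp\sum_k|\xi_k|+\sum_k|S_k|+\Big|\sum_kZ_k\Big| .
\]
Let $p$ be the value of $Z$ at the given zero. Write $Z=\exp(u)\psi(Y)$, where $u$ ranges over a complement in $\mathfrak k$ of the stabilizer algebra of $p$. Since $|\sum Z_k|$ does not depend on $u$, Proposition \ref{normal} finishes this case.

\emph{Case 3: $V^*=0$.} Put $p=A^*$ and $A_k=\sqrt{1-|V|^2}\,Z_k(I_2+S_k)$, now with $Z_k\in\mathcal S_d$. Then
\[
|\Phi|\asymp\sum_k|S_k|+\Big|\sum_kZ_k\Big|+\sum_k|Z_k^TV| .
\]
The right side is $\mathcal K$-invariant if $(g,g')$ acts on $V$ by $g$. After splitting off the coordinate $u$ as in Case 2, we may assume that $Z=\psi(Y)\in\mathcal N$. It remains to treat the last sum.

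Let $W$ be the span of the columns of all the $p_k$, and write $V=V_W+\nu$ with $V_W\in W$, $\nu\in W^\perp$. Since $Z$ is orthogonal to $\mathfrak{so}(d)p$, the matrix $M=\sum_kp_kZ_k^T$ is symmetric. Its range lies in $W$, so $M\nu=0$. On $W$ it is close to the positive definite matrix $\sum_kp_kp_k^T$. From $MV_W=\sum_kp_k(Z_k^TV)$ we get $|V_W|\le C\sum_k|Z_k^TV|$, and hence
\[
\sum_k|Z_k^TV|\asymp|V_W|+\sum_k|Z_k^T\nu| .
\]
For $\nu\ne0$, the reflection $g_\nu$ in the hyperplane $\nu^\perp$ fixes every $p_k$, and we have $2|Z_k^T\nu|=|\nu|\,|g_\nu Z_k-Z_k|$. The same identity holds for $Y_k\in\R^{d\times2}$. As $\psi$ is bi-Lipschitz and commutes with $g_\nu$, we obtain $\sum|Z_k^T\nu|\asymp\sum|Y_k^T\nu|$, with constants independent of $\nu$. Altogether,
\[
|\Phi|\asymp\sum_k|S_k|+|V_W|+|\ell(Y)|+|G(Y)|+\sum_k|Y_k^T\nu| ,
\]
and the maps $Y_k^T\nu$ are homogeneous quadratic in $(Y,\nu)$.
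\end{proof}

\subsection{Translating States of Planar Networks}

\begin{proposition}\label{nettame}
Consider (\ref{Net}) with $d=2$. The circle $\Z_0=\{(V,0,0):|V|=1\}$ is open and closed in $\Z$, and $F$ is tame at each of its points.
\end{proposition}

\begin{proof}
By rotation invariance $\gamma_F$ is constant on $\Z_0$. So it suffices to prove that $\dist(X,\Z_0)^2\le C\|F(X)\|$ near $\Z_0$; then (T2) is vacuous for small $\epsilon$.

If this fails, there are points $X_i$ with $0<\rho_i=\dist(X_i,\Z_0)\to0$ and $\|F(X_i)\|=o(\rho_i^2)$. Rotate so that $V_i$ points along the first axis, and write $v_t(X_i)=(1+x^i,w^i)$. Both $x^i$ and $w^i$ are bounded $\R^n$-valued solutions of $\ddot w=-\Delta w$. Also $\av{w^i}=0$ and $\|x^i\|+\|w^i\|\asymp\rho_i$. From $F(X_i)=2x^i+(x^i)^2+(w^i)^2$, with squares taken componentwise, we get $\|x^i\|=O(\rho_i^2)$. Along a subsequence, $w^i/\rho_i\to w\ne0$ and $-2x^i/\rho_i^2\to w^2$. So both $w$ and $w^2$ solve the linear equation, which gives
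\begin{equation}\label{null}
2\dot w_k^2=\sum_jc_{kj}(w_k-w_j)^2\qquad\text{for all }k,t .
\end{equation}

The solutions of $\ddot w=-\Delta w$ with $\av w=0$ and $\|w\|=1$ that satisfy (\ref{null}) thus form a nonempty compact set, invariant under time shifts. Choose $w$ in this set and an index $k$ so as to maximize $w_k(0)$. Then $w_j(t)\le w_k(0)$ for all $j,t$, so $\dot w_k(0)=0$. By (\ref{null}), each neighbor of $k$ attains the same maximum at $t=0$. By connectedness all $w_j(0)$ are equal and all $\dot w_j(0)$ vanish. Since $\av w=0$, this gives $w=0$, a contradiction.
\end{proof}

\section{Proving the Stability and the Convergence Rates}\label{SecStab}

\subsection{Convergence Near Tame Zeros}

Theorem \ref{MainTh} follows from the next result with $\Z_0=\Z$, by Proposition \ref{alltame}. Theorem \ref{NetTh} follows from it by Proposition \ref{nettame}.

\begin{theorem}\label{general}
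Let $\Z_0$ be open and closed in $\Z$, and let $F$ be tame at each point of $\Z_0$. There are $\delta,C>0$ such that every solution of (\ref{grad}) with $\dist(X(0),\Z_0)\le\rho\le\delta$ converges to a point $X_\infty\in\Z_0$, and
\[
|X(t)-X_\infty|\le\frac{C\rho}{\sqrt{1+\rho^2t}}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The first inequality in (\ref{MainEst}) then follows from $|X(t)-X(0)|\le2C\rho$.

By compactness, (T1) and (T2) hold with uniform constants $\epsilon_0,C_0$ on a neighborhood of $\Z_0$. We may assume that $\dist(\cdot,\Z)=\dist(\cdot,\Z_0)$ there. We first select a good center for the Lyapunov function.

\begin{lemma}\label{center}
For every $M\ge1$ there is $K_M$ with the following property. If $\rho$ is small enough and $\dist(X,\Z_0)\le\rho$, there exist $K\in[1,K_M]$ and $X^*\in\Z_0$ with
\[
|X-X^*|\le K\rho,\qquad \gamma_F(X^*)\ge MK^3\rho .
\]
\end{lemma}

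\begin{proof}
Let $K_0=1$ and $K_{i+1}=K_i+C_0MK_i^3$. Start with a point $X_0\in\Z_0$ nearest to $X$. Suppose that $X_i\in\Z_0$ and $|X-X_i|\le K_i\rho$. If $\gamma_F(X_i)\ge MK_i^3\rho$, stop. Otherwise, for small $\rho$, (T2) gives $X_{i+1}\in\Z_0$ with $|X-X_{i+1}|\le K_{i+1}\rho$ at which $DF$ has smaller rank. The process stops after at most $\dim\mathcal X$ steps.
\end{proof}

\begin{lemma}\label{halving}
There is $C_1$ such that the following holds for all small $\rho$ and all $t_0$. If $\dist(X(t_0),\Z_0)\le\rho$, there is $t_1\in[t_0,t_0+C_1\rho^{-2}]$ with $\dist(X(t_1),\Z_0)\le\rho/2$ and $|X(t)-X(t_0)|\le C_1\rho$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{center} to $X(t_0)$, with $M$ to be chosen below. The constants $C,c$ in this proof do not depend on $M$ or $K$, and $\rho$ is small in terms of $M$. Put $h=X-X^*$, and let $\eta$ be the orthogonal projection of $h$ onto $(\ker DF(X^*))^\perp$. Define
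\[
\mathcal L=|h|^2+|\eta|^2 .
\]
Since $DF(X^*)=2Q(X^*,\cdot)$, we have $Q_t(X^*,\eta)=Q_t(X^*,h)$. Also
\begin{equation}\label{Taylor}
F_t(X)=2Q_t(X^*,h)+Q_t(h,h).
\end{equation}
Hence $Q_t(X,h+\eta)=F_t(X)+Q_t(h,\eta)$, and (\ref{grad}) gives the exact identity
\begin{equation}\label{Ldot}
\dot{\mathcal L}=2\dot X\cdot(h+\eta)=-2\av{F_t(X)^2}-2\av{F_t(X)\,Q_t(h,\eta)} .
\end{equation}

Suppose that at time $\tau$ we have $\mathcal L\le2K^2\rho^2$ and $\dist(X,\Z_0)>\rho/2$. Since $|\dot X|\le C|h|$, Gronwall's inequality gives $|h|\le CK\rho$ on $I=[\tau,\tau+1]$. Let $D$ be as in Lemma \ref{freeze} for this interval. By that lemma and (T1),
\[
\rho^2\le C\|F(X(\tau))\|\le CD .
\]
By (\ref{Taylor}) and Lemma \ref{freeze}, throughout $I$ we have
\[
\gamma_F(X^*)\,|\eta|\le\|F(X)\|+C|h|^2\le CD+CK^2\rho^2\le CK^2D .
\]
Therefore
\[
\av{Q_t(h,\eta)^2}^{1/2}\le C|h|\,|\eta|\le\frac{CK^3\rho D}{\gamma_F(X^*)}\le\frac{CD}M .
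\]
Fix $M$ large. Integrating (\ref{Ldot}) over $I$ yields
\[
\mathcal L(\tau+1)-\mathcal L(\tau)\le-D^2\le-c\rho^4 .
\]

Now $\mathcal L(t_0)\le2K^2\rho^2$. So this step can be repeated at $\tau=t_0,t_0+1,\dots$ as long as the distance to $\Z_0$ at time $\tau$ exceeds $\rho/2$. Since $\mathcal L\ge0$, there are at most $CK_M^2\rho^{-2}$ steps, and $|h|\le CK_M\rho$ during all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $X(0)\notin\Z_0$. By uniqueness, the solution never reaches $\Z_0$. Apply Lemma \ref{halving} successively with $\rho,\rho/2,\rho/4,\dots$. We get times $0=T_0\le T_1\le\dots$ with
\[
T_i\le C_1\rho^{-2}(4^i-1)/3,\qquad \dist(X(T_i),\Z_0)\le2^{-i}\rho ,
\]
and $|X(t)-X(T_i)|\le C_12^{-i}\rho$ on $[T_i,T_{i+1}]$. Necessarily $T_i\to\infty$. Summing the geometric series shows that $X(t)$ converges to some $X_\infty\in\Z_0$, and that $|X(t)-X_\infty|\le C2^{-i}\rho$ for $t\ge T_i$. Given $t$, take the largest $i$ with $4^i\le1+3\rho^2t/C_1$.
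\end{proof}

\begin{remark}
Theorems \ref{MainTh} and \ref{NetTh} remain true if the propulsion term of agent $k$ is multiplied by a smooth positive function $\kappa_k$ of its velocity. The map $F$ is unchanged. The averages in (\ref{grad}) and (\ref{Ldot}) acquire weights $\kappa_k$ that are bounded above and below on bounded sets, and this affects only the constants in Lemmas \ref{freeze} and \ref{halving}.
\end{remark}

\subsection{Estimates Independent of the Number of Agents}

We now prove Theorem \ref{UnifTh}. In this subsection all constants depend only on $\omega$. As in \cite{P}, we separate the components along and across $V$. Write $v_k=\dot r_k=V+A_k\phi$ and $F_k=|v_k|^2-1$, and put
\[
\xi_k=A_k^Te,\qquad \zeta_k=\xi_k\cdot\phi,\qquad w_k=v_k-(s+\zeta_k)e,\qquad f=\av{F^2}^{1/2}.
\]
Then $\alpha=\max_k|A_k|$, $w_k\perp e$ and $|w_k|\le|A_k|$. The equations of motion are $\dot V=-\av{Fv}$ and $\dot A_k=-(F_kv_k+\dot V)\phi^T$. They imply
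\begin{equation}\label{frame}
\begin{gathered}
\dot s=-\av{F(s+\zeta)},\qquad s\dot e=-\av{Fw},\\
\dot\xi_k=-\big(F_k(s+\zeta_k)+\dot s\big)\phi+A_k^T\dot e .
\end{gathered}
\end{equation}
We work in the region $\alpha+|s-1|\le\epsilon$, where $\epsilon\le1/4$ is small. There $|\dot s|\le Cf$, $|\dot e|\le C\av{|A|^2}^{1/2}f$, and $|F_k|\le C(\alpha+|s-1|)$. In particular, $\alpha+|s-1|$ grows by at most a bounded factor in unit time.

Define
\[
E_k=\tfrac12\big(|A_k|^2+|\xi_k|^2\big),\qquad L=\av E+\tfrac12(s^2-1)-\log s ,
\]
so that $L\asymp\av{|A|^2}+(s-1)^2$. (A different logarithmic correction of the energy is used in \cite{KMP} for a single agent.) From (\ref{frame}) and $v_k\cdot A_k\phi=F_k+1-s^2-s\zeta_k$ we get
\begin{equation}\label{Edot}
\dot E_k=-F_k\big(F_k+1-s^2+\zeta_k^2\big)-2\dot s\zeta_k+\dot e\cdot A_k(\xi_k-s\phi).
\end{equation}
Average over $k$, using $\av A=0$ and $s\av F=-\dot s-\av{F\zeta}$:
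\begin{equation}\label{Lmean}
\dot L=-f^2+\frac{1-s^2}s\av{F\zeta}-\av{F\zeta^2}+\dot e\cdot\av{A\xi}
=-f^2+O\big(\epsilon f\av{|\xi|^2}^{1/2}\big).
\end{equation}

\medskip\noindent\emph{Step 1: the mean amplitude.}
Suppose that the solution stays in the region up to time $j+1$, where $j\ge0$ is an integer. On $I=[j,j+1]$ put $D_k^2=\int_IF_k^2\,dt$ and $D^2=\av{D_\cdot^2}=\int_If^2\,dt$. Since $|\dot V|+|\dot A_k|\le C(|F_k|+f)$, the proof of Lemma \ref{freeze} applies to the single component $F_k$. It uses (\ref{norms}) only for scalar trigonometric polynomials of degree two in $\omega t$. With (\ref{Fourier}) it gives, throughout $I$,
\begin{equation}\label{obs}
|\xi_k|+\big|A_k^TA_k-(1-s^2)I_2\big|\le C(D_k+D).
\end{equation}
Hence $\av{|\xi|^2}\le CD^2$. For small $\epsilon$, (\ref{Lmean}) gives
\begin{equation}\label{Lstep}
\tfrac12D^2\le L(j)-L(j+1)\le2D^2 ,
\end{equation}
and $L\le L(j)+CD^2\le CL(j)$ on $I$. In particular $L(j)\le L(0)\le C\rho^2$.

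\medskip\noindent\emph{Step 2: the individual amplitudes.}
Write $\lambda=L(j)$. Taking traces in (\ref{obs}), first averaged over $k$ and then for a single $k$, we find on $I$
\[
|1-s^2|\le C(\lambda+D),\qquad |A_k|^2\le C(\lambda+D+D_k).
\]
Also $|\dot e|\le C\lambda^{1/2}f$. Integrating (\ref{Edot}) and using Young's inequality,
\begin{align*}
E_k(j+1)-E_k(j)\le{}&-D_k^2+CD_k(\lambda+D)+C(\epsilon D_k+D)(D_k+D)\\
&+C\lambda^{1/2}D(\lambda+D+D_k)^{1/2}\\
\le{}&-\tfrac12D_k^2+C(D^2+\lambda^2).
\end{align*}
Since $E_k(j)^2\le C(D_k^2+D^2+\lambda^2)$, it follows that
\begin{equation}\label{Estep}
E_k(j+1)-E_k(j)\le-cE_k(j)^2+C(D^2+\lambda^2).
\end{equation}
Let $N_k=E_k+C_2L$ with $C_2$ large. By (\ref{Lstep}),
\[
N_k(j+1)\le N_k(j)-cE_k(j)^2+C\rho^4 .
\]
So either $N_k$ does not increase at this step, or $E_k(j)\le C\rho^2$, in which case $N_k(j+1)\le C\rho^2$ with a constant independent of $j$. By induction $N_k(j+1)\le C\rho^2$. If $\delta$ is small, the solution therefore stays in the region for another unit of time, and so forever. This proves $\alpha+|s-1|\le C\rho$.

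By (\ref{Lstep}), $D\to0$ as $j\to\infty$. Then (\ref{obs}) gives $\|F(X(t))\|\to0$, so $\dist(X(t),\Z)\to0$. Theorem \ref{MainTh}, applied from a late time, gives convergence to a helical state.

\medskip\noindent\emph{Step 3: the direction of motion.}
For every skew-symmetric $d\times d$ matrix $u$ we have $Q_t(X,uX)=0$, so $\dot X\cdot uX=0$ by (\ref{grad}). Take $u=ye^T-ey^T$ with $y\perp e$, and use $\dot A_k^Te=\dot\xi_k-A_k^T\dot e$. The result is
\[
y\cdot\big(s^2\dot e+\av{AA^T}\dot e+\av{\dot A\xi}-\av{A\dot\xi}\big)=0 .
\]
Put $\Pi=I_d-ee^T$ and $B=(s^2I_d+\Pi\av{AA^T})^{-1}\Pi$. Then $\dot e=B\av{A\dot\xi-\dot A\xi}$, and therefore
\[
\frac d{dt}\big(e-B\av{A\xi}\big)=-2B\av{\Pi\dot A\xi}-\dot B\av{A\xi}.
\]
The operator norms of $B$ and $\dot B$ are at most $C$ and $Cf$, respectively. Moreover $\Pi\dot A_k=-(F_kw_k+s\dot e)\phi^T$. So the right side is at most $C\alpha f\av{|\xi|^2}^{1/2}$, and its integral over $I$ is at most $CD^2\max_I\alpha$. Summing with (\ref{Lstep}), we obtain for $j\le t\le t'$
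\begin{equation}\label{direction}
|e(t')-e(t)|\le C\sup_{[j,\infty)}\alpha\cdot\Big(L(j)+\sup_{[j,\infty)}\av{|\xi|^2}^{1/2}\Big).
\end{equation}
The case $j=0$ completes the proof of part (i).

\medskip\noindent\emph{Step 4: the planar rates.}
If $d=2$, the matrix $A_k^TA_k-\xi_k\xi_k^T$ has eigenvalues $0$ and $|A_k|^2-|\xi_k|^2$. So (\ref{obs}) gives $|1-s^2|+|A_k|^2\le C(D_k+D)$, and averaging gives $\lambda\le CD$. For $C_2$ large, (\ref{Lstep}) and (\ref{Estep}) now yield
\[
N_k(j+1)\le N_k(j)-cE_k(j)^2-D^2\le N_k(j)-c'N_k(j)^2 .
\]
Thus $1/N_k$ increases by at least $c'$ at each step, and $N_k(j)\le C\rho^2/(1+\rho^2j)$. This proves the bound on $\alpha$, shows that the limit is a translating state, and gives $\alpha^2+L\le C/(1+t)$.

Finally let $P=(s-1)^2+\av{|\xi|^2}$ and $u_k=s+\zeta_k\in[\frac12,2]$. By (\ref{frame}),
\[
\tfrac12\dot P=-\av{Fu(u-1)}+\dot e\cdot\av{A\xi},\qquad u_k(u_k-1)=\frac{u_k}{u_k+1}\big(F_k-|w_k|^2\big).
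\]
Hence $\dot P\le-\frac12f^2+C\alpha^4$. By (\ref{obs}), $P(j)\le C(D^2+\alpha(j)^4)$. Together these give
\begin{equation}\label{Pstep}
P(j+1)\le(1-c)P(j)+C\max_I\alpha^4,\qquad D^2\le2P(j)+C\max_I\alpha^4 .
\end{equation}
Since $\alpha^4\le C(1+t)^{-2}$, we get $P(t)\le C(1+t)^{-2}$. This is the bound on $|s-1|$. Substituting into (\ref{direction}) gives the bound on $|e-V_\infty|$, and Theorem \ref{UnifTh} is proved. \qed

\subsection{Sharpness}

\begin{remark}\label{Sharp}
For every $n,d\ge2$ and $\omega>0$, the rate $1/\sqrt t$ in Theorem \ref{MainTh} is attained. For $d=2$ and $\omega=1$ this is shown in \cite{P}.
\end{remark}

\begin{proof}
Take a planar solution with $P(0)=0$ and $L(0)>0$ small. It converges to a translating state, and it is also a solution in $\R^d$. Allowing constants to depend on $n$, we have $\max_I\alpha^4\le CL(j)^2$. By (\ref{Lstep}) and (\ref{Pstep}),
\[
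L(j+1)\ge L(j)-C\big(P(j)+L(j)^2\big),\qquad P(j+1)\le(1-c)P(j)+CL(j)^2 .
\]
Let $M=2C/c$. If $P(j)\le ML(j)^2$, then $L(j+1)\ge L(j)-C'L(j)^2$. For $L(0)$ small it follows that $P(j+1)\le(1-c/2)ML(j)^2\le ML(j+1)^2$. By induction these inequalities hold for all $j$, and so $L(j)\ge L(0)/(1+2C'L(0)j)$. Finally, $L$ is comparable to the squared distance from the translating states.
\end{proof}

\begin{remark}\label{NotUniform}
The constants in Theorem \ref{MainTh} cannot be chosen independently of $n$.
\end{remark}

\begin{proof}
Let $d=2$ and $n=2m+1$. Take $V(0)=0$, $A_k(0)=I_2$ for $k\le m$, and $A_k(0)=-\frac m{m+1}I_2$ for $k>m$. A rotating state lies within $O(n^{-1/2})$ of this point: replace $m-1$ of the last $m+1$ matrices by $-I_2$, and the other two by the rotations through $\pm2\pi/3$. By uniqueness, the two clusters persist for all time. A helical state with these clusters has $mA_1+(m+1)A_n=0$ and $|A_1|=|A_n|$, so it is a translating state. It is then at distance at least $1$ from the initial point. For large $n$ this contradicts (\ref{MainEst}) with fixed $\delta$ and $C$.
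\end{proof}

\section{Appendix}

We prove Proposition \ref{normal}. That the zero set of a momentum map has quadratic singularities is due to Arms, Marsden and Moncrief \cite{AMM}. The normal form is due to Marle \cite{Marle} and Guillemin and Sternberg \cite{GS}; for versions with an anti-symplectic involution see \cite{Du,OS}. We give the argument in full because we need an equivariant chart on a specific slice.

\medskip\noindent\emph{The symplectic setting.}
Give $\mathfrak g=\mathfrak{so}(m+2)$ the invariant inner product $\theta\cdot\theta'=\frac12\operatorname{tr}(\theta^T\theta')$. Identify $Z\in\R^{m\times2}$, isometrically, with
\[
\begin{pmatrix}0&Z\\-Z^T&0\end{pmatrix}\in\mathfrak g .
\]
These matrices are the fixed points of the involution $\tau\theta=-J\theta J$, where $J=\diag(I_m,-I_2)$. The set $\mathcal S_m$ lies in a single orbit $\mathcal O$ of $O(m+2)$ acting by conjugation, and $\mathcal O=-\mathcal O$. Comparing singular values shows that the fixed set of $\tau$ in $\mathcal O$ is exactly $\mathcal S_m$.

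The manifold $\mathcal M=\mathcal O^n\subset\mathfrak g^n$ carries the Kirillov--Kostant--Souriau symplectic form
\[
\beta_\theta\big(([u_k,\theta_k])_k,([u'_k,\theta_k])_k\big)=\sum_k\theta_k\cdot[u_k,u_k'] .
\]
It is preserved by conjugations and changes sign under $\theta\mapsto-\theta$. Let $\mu(\theta)=\sum_k\theta_k$. For $u\in\mathfrak g$ put $u_{\mathcal M}(\theta)=([u,\theta_k])_k$. Invariance of the inner product gives
\begin{equation}\label{moment}
d(\mu\cdot u)=\beta(u_{\mathcal M},\cdot).
\end{equation}

Let $\Gamma$ be the group of maps $\theta\mapsto\pm g\theta g^{-1}$, $g\in O(m+2)$, that fix every $p_k$. Its elements act isometrically, preserve $\mathcal M$, commute with $\mu$, and preserve $\beta$ up to sign. They also preserve the subspaces
\[
\mathfrak h=\{u:[u,p_k]=0\text{ for all }k\},\qquad \mathfrak m=\mathfrak h^\perp,\qquad \mathcal E=\{u_{\mathcal M}(p):u\in\mathfrak g\}.
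\]
The group $\Gamma$ contains $\tau$, the conjugations by $\exp\mathfrak h$, and the conjugations by $\diag(g,I_2)$ for $g$ as in the proposition.

\medskip\noindent\emph{The slice.}
By (\ref{moment}), $d\mu_p$ has image $\mathfrak m$, and its kernel is the symplectic complement $\mathcal E^\beta$. Since $\mu(p)=0$, we have $\mathcal E\subset\ker d\mu_p$. Hence the restriction of $\beta_p$ to $\mathcal E^\beta$ has kernel exactly $\mathcal E$.

Near $p$, the set $\Sigma=\mathcal M\cap\mathcal E^\perp$ is a submanifold with tangent space $T=T_p\mathcal M\cap\mathcal E^\perp$. The $\mathfrak m$-component $\mu_{\mathfrak m}$ of $\mu$ is a submersion on $\Sigma$ at $p$. So $\Sigma_0=\Sigma\cap\mu_{\mathfrak m}^{-1}(0)$ is a submanifold near $p$. Its tangent space $T_0=\mathcal E^\beta\cap\mathcal E^\perp$ is a complement of $\mathcal E$ in $\mathcal E^\beta$, so $\Sigma_0$ is symplectic near $p$. All these sets are $\Gamma$-invariant.

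\medskip\noindent\emph{Darboux coordinates on $\Sigma_0$.}
We use Moser's method. Orthogonal projection of $\theta-p$ onto $T_0$ is an equivariant chart of $\Sigma_0$. In this chart let $\beta_1$ be the symplectic form, $\beta_0$ its constant value at the origin, and $\sigma$ the primitive of $\beta_1-\beta_0$ given by the radial homotopy formula. Then $\sigma$ vanishes to second order at $0$. Define vector fields $U_\lambda$, $0\le\lambda\le1$, by
\[
\big((1-\lambda)\beta_0+\lambda\beta_1\big)(U_\lambda,\cdot)=-\sigma .
\]
Each element of $\Gamma$ multiplies $\beta_0$, $\beta_1$ and $\sigma$ by the same sign, so $U_\lambda$ is $\Gamma$-invariant. The time-one flow gives an equivariant local diffeomorphism $\psi_0:(T_0,0)\to(\Sigma_0,p)$, tangent to the identity, with $\psi_0^*\beta=\beta_0$.

Put $G=\mu\circ\psi_0$, which takes values in $\mathfrak h$. For $u\in\mathfrak h$, equivariance shows that $u_{\mathcal M}$ corresponds to the linear vector field $y\mapsto[u,y]$. By (\ref{moment}), $d(G\cdot u)_y=\beta_0([u,y],\cdot)$ is linear in $y$. Since $G(0)=0$, the map $G$ is homogeneous quadratic.

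\medskip\noindent\emph{Conclusion.}
Let $T_1$ be the orthogonal complement of $T_0$ in $T$, let $\Lambda:\mathfrak m\to T_1$ be the inverse of $d\mu_p|_{T_1}$, and let $\pi$ be the nearest point projection onto $\Sigma_0$. The map
\[
\theta\mapsto\Lambda\mu_{\mathfrak m}(\theta)+\psi_0^{-1}(\pi\theta)
\]
from $\Sigma$ to $T$ is equivariant and tangent to the identity at $p$. Let $\psi$ be its local inverse. For $x\in T_1$ and $y\in T_0$ we have $\psi(y)=\psi_0(y)$, and therefore
\[
|\mu_{\mathfrak m}(\psi(x+y))|\asymp|x|,\qquad |\mu(\psi(x+y))-G(y)|\le C|x| .
\]
It follows that $|\mu(\psi(x+y))|\asymp|x|+|G(y)|$.

Finally, restrict $\psi$ to the fixed space of $\tau$ in $T$. It maps this space onto the fixed set of $\tau$ in $\Sigma$, which is $\mathcal S_m^n\cap\mathcal E^\perp$. The block diagonal elements $u\in\mathfrak g$ form $\mathfrak k$, and contribute $\mathfrak kp$ to $\mathcal E$. For off-diagonal $u$ the matrices $[u,p_k]$ are block diagonal, hence orthogonal to $\R^{m\times2}$. So this fixed set is $\mathcal N$, and the restriction of $\psi$ has all the stated properties. \qed

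\begin{thebibliography}{99}

\bibitem{AMM} J.~M. Arms, J.~E. Marsden and V. Moncrief.
\newblock Symmetry and bifurcations of momentum mappings.
\newblock {\em Comm. Math. Phys.} 78, 455--478, 1981.

\bibitem{CHM} J.~A. Carrillo, Y. Huang and S. Martin.
\newblock Nonlinear stability of flock solutions in second-order swarming models.
\newblock {\em Nonlinear Anal. Real World Appl.} 17, 332--343, 2014.

\bibitem{DCBC} M.~R. D'Orsogna, Y.-L. Chuang, A.~L. Bertozzi and L.~S. Chayes.
\newblock Self-propelled particles with soft-core interactions: patterns, stability, and collapse.
\newblock {\em Phys. Rev. Lett.} 96, 104302, 2006.

\bibitem{Du} J.~J. Duistermaat.
\newblock Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution.
\newblock {\em Trans. Amer. Math. Soc.} 275, 417--429, 1983.

\bibitem{EEM} U. Erdmann, W. Ebeling and A.~S. Mikhailov.
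\newblock Noise-induced transition from translational to rotational motion of swarms.
\newblock {\em Phys. Rev. E} 71, 051904, 2005.

\bibitem{GS} V. Guillemin and S. Sternberg.
\newblock {\em Symplectic Techniques in Physics}.
\newblock Cambridge University Press, 1984.

\bibitem{KMP} C. Kolon, C. Medynets and I. Popovici.
\newblock On the stability of rotating states for second-order self-propelled swarms.
\newblock arXiv:2105.11419.

\bibitem{Marle} C.-M. Marle.
\newblock Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique.
\newblock {\em Rend. Sem. Mat. Univ. Politec. Torino} 43, 227--251, 1985.

\bibitem{MP} C. Medynets and I. Popovici.
\newblock On spatial cohesiveness of second-order self-propelled swarming systems.
\newblock {\em SIAM J. Appl. Math.} 83, 2169--2188, 2023.

\bibitem{MZ} A.~S. Mikhailov and D.~H. Zanette.
\newblock Noise-induced breakdown of coherent collective motion in swarms.
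\newblock {\em Phys. Rev. E} 60, 4571--4575, 1999.

\bibitem{OS} L. O'Shea and R. Sjamaar.
\newblock Moment maps and Riemannian symmetric pairs.
\newblock {\em Math. Ann.} 317, 415--457, 2000.

\bibitem{P} I. Popovici.
\newblock Stability of translating states for self-propelled swarms with quadratic potential.
\newblock arXiv:2309.01877.

\end{thebibliography}
\end{document}
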